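\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Undecidability of vanishing and non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We show that the solutions of an arbitrary Diophantine equation are counted
by canonical forms with poles along a simple normal crossing divisor, by the
error term in the Riemann--Roch problem for a nef and big divisor, and by the
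higher plurigenera of a smooth variety of general type. The corresponding
vanishing and non-vanishing problems are therefore algorithmically
undecidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the cohomology groups that lie just outside the range of
the Kodaira type vanishing theorems. Inside that range, the answers are
uniform. For a projective simple normal crossing pair $(Y,\Delta)$ with
$\Delta$ a boundary, Fujino's theorem \cite[Theorem 1.1]{fujino} kills the
higher cohomology of every Cartier divisor $L$ such that $L-(K_Y+\Delta)$ is
ample. On a smooth projective variety $X$, we also have the following facts.
\begin{itemize}
\item If $B$ is a simple normal crossing divisor, then $h^0(X,K_X+B)$ is a
Hodge theoretic invariant of $X\setminus B$ (see \cite{deligne}).
\item If $D$ is nef and big, then $h^0(X,K_X+mD)$ is a polynomial in $m\geq 1$
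by the Kawamata--Viehweg vanishing theorem.
\item If $K_X$ is nef and big, then $H^q(X,mK_X)=0$ for $q>0$ and $m\geq 2$.
\end{itemize}
We ask what remains if we allow poles of higher order in the first statement,
remove $K_X$ from the second, or remove nefness from the third. In each case
the problem turns out to contain Hilbert's tenth problem.

For a polynomial $P$ in $r$ variables and an integer $m\geq 0$, we put
$$
N_P(m)=\#\{a\in \mathbb N^r \mid a_1+\cdots+a_r=m,\ P(a)=0\},
$$
where $\mathbb N=\{0,1,2,\dots\}$.

\begin{thm}[{see Theorems \ref{nonvan}, \ref{rr}, and \ref{pluri}}]\label{main}
Let $k$ be a field of characteristic zero and let $P\in k[a_1,\dots,a_r]$ be
a non-zero polynomial with $r\geq 2$.
\begin{itemize}
\item[(i)] There are a smooth projective variety $X$ and a simple normal
crossing divisor $B$ on $X$ such that
$$
\lim_{m\to\infty}h^0(X,K_X+mB)=\#\{a\in\mathbb N^r\mid P(a)=0\}.
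$$
\item[(ii)] There are a smooth projective variety $X$ and a nef and big
divisor $D$ on $X$ such that, for every $m\geq 1$, we have
$h^1(X,mD)=N_P(m)$ and $H^q(X,mD)=0$ for $q\geq 2$. In particular,
$$
h^0(X,mD)=\chi(X,mD)+N_P(m).
$$
\item[(iii)] There is a smooth projective variety $X$ of general type such that
$$
h^5(X,mK_X)=N_P(m)
$$
for every $m\geq 2$.
\end{itemize}
\end{thm}

\begin{thm}[{see Theorem \ref{undec}}]\label{main2}
None of the following problems on smooth projective varieties $X$ over
$\mathbb Q$ can be decided by an algorithm.
\begin{itemize}
\item[(i)] Given a simple normal crossing divisor $B$, is $|K_X+mB|$
non-empty for some $m$? Equivalently, does $X\setminus B$ carry a non-zero
regular differential form of top degree?
\item[(ii)] Given a nef and big divisor $D$, is $H^1(X,mD)=0$ for all
$m\gg 0$? Is $h^0(X,mD)$ a quasi-polynomial for $m\gg0$?
\item[(iii)] Given that $X$ is of general type, is $H^5(X,mK_X)=0$ for all
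$m\geq 2$?
\end{itemize}
Each problem is already undecidable for the fibers of a single smooth
projective family over an open subset of $\mathbb A^1_{\mathbb Q}$.
\end{thm}

Parts (ii) and (iii) of Theorem \ref{main} come from a more general result.
The higher cohomology groups of $\mathcal F\otimes L^{\otimes m}$, for any
coherent sheaf $\mathcal F$ and any nef line bundle $L$ on any projective
scheme, can be realized in both ways, for all $m$ at once. This is a form of
Murphy's law in the spirit of \cite{vakil}.

The closest earlier work that we know is on the Riemann--Roch problem. For an
effective divisor $D$ on a smooth projective surface, Zariski \cite{zariski}
proved that $h^0(mD)$ is a polynomial of degree at most two plus a bounded
function. Cutkosky and Srinivas \cite{cs} proved that the bounded function is
eventually periodic in characteristic zero. They also showed that such a
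description fails in positive characteristic, and on threefolds, where the
volume can be irrational. In Theorem \ref{main} (ii) the divisor is nef, so
its volume is an integer and the Zariski decomposition is trivial. The
irregular behavior lies entirely in the error term.

For a smooth variety of general type, the plurigenera are eventually
quasi-polynomial by \cite{bchm} and deformation invariant by \cite{siu}.
Shibata \cite{shibata} showed that generic vanishing does not extend to higher
direct images of pluricanonical bundles. For other undecidable problems in
algebraic geometry, we refer to \cite{poonen}.

\begin{say}[Differential operators]\label{view}
The monomial $x^a$ is an eigenvector of the operator
$P(x_1\partial_1,\dots,x_r\partial_r)$ with eigenvalue $P(a)$. The kernel of
this operator on $k[x_1,\dots,x_r]$ therefore has a basis indexed by the zeros
of $P$ in $\mathbb N^r$. The operator is not $\cO$-linear, and our task is to
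produce it from maps of coherent sheaves.

We do this in two ways. For Theorem \ref{main} (i), we use Serre's
non-trivial affine line bundle over an elliptic curve (see
\cite[Chapter VI, Section 3]{hartshorne}). The restrictions of a global
section to two different fibers are related by a differential operator. This
is an elementary instance of the Fourier transform of Laumon \cite{laumon} and
Rothstein \cite{rothstein}, which we do not need in general. For (ii) and
(iii), we glue two smooth varieties along a non-reduced subscheme by an
infinitesimal torus action. We then carry the resulting cohomology groups over
to smooth varieties, and use Kodaira vanishing to remove the extra terms
created along the way.
\end{say}

\begin{ex}
For $P=a_1+a_2+a_3-(a_2+1)(a_3+1)$, the number $N_P(m)$ is the number of
positive divisors of $m$. So there is a nef and big divisor $D$ such that
$h^0(mD)-\chi(mD)$ is the divisor function. For
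$P=a_1+a_2+a_3-(a_2+2)(a_3+2)$, we obtain a smooth projective variety $X$ of
general type such that, for $m\geq 2$,
$$
H^5(X,mK_X)=0\quad\Longleftrightarrow\quad m\text{ is a prime number}.
$$
\end{ex}

\begin{rem}
We do not settle whether the Iitaka dimension, semi-ampleness, or finite
generation of a section ring can be decided on smooth or simple normal
crossing varieties. We prove that finite generation is undecidable only for
non-reduced schemes (Corollary \ref{fg}). Our varieties have large dimension,
and we do not claim that the degree $5$ in (iii) is the smallest possible.
\end{rem}

The paper is arranged as follows. Section \ref{sec-pre} fixes the notation and
states the results that we quote. Sections \ref{sec-nonvan}, \ref{sec-rr}, and
\ref{sec-pluri} prove the three parts of Theorem \ref{main}. Section
\ref{sec-nonvan} is independent of the other two. In Section \ref{sec-undec},
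we deduce Theorem \ref{main2}.

Throughout, $k$ is a field of characteristic zero, and varieties over $k$ are
geometrically integral. Nefness and ampleness are tested over the algebraic
closure.

\section{Preliminaries}\label{sec-pre}

\begin{say}[Notation]
We often write line bundles additively, and omit pull-backs by projections. We
put $\mathbb P(\mathcal E)=\operatorname{Proj}\Sym\mathcal E$. A function on
$\mathbb N$ is a {\em quasi-polynomial} if it is given by a polynomial on each
residue class modulo some positive integer. In Sections \ref{sec-nonvan},
\ref{sec-rr}, and \ref{sec-pluri},
$$
P=\sum_{|\alpha|\leq e}p_\alpha a^\alpha\in k[a_1,\dots,a_r]
$$
is a fixed non-zero polynomial, where $r\geq 2$ and $e\geq 1$.
\end{say}

\begin{say}[Kodaira vanishing]
If $V$ is a smooth projective variety and $M$ is a line bundle such that
$M-K_V$ is ample, then $H^q(V,M)=0$ for every $q>0$. This is the only
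vanishing theorem of Kodaira type that our proofs use.
\end{say}

\begin{say}[Double covers]\label{double}
Let $V$ be a smooth projective variety, let $M$ be a line bundle, and let
$s\in H^0(V,2M)$ define a non-empty smooth divisor. Taking a square root of
$s$ gives a smooth projective variety $V'$ and a double cover
$\rho:V'\to V$ with
$$
\rho_*\cO_{V'}=\cO_V\oplus\cO_V(-M),\qquad K_{V'}=\rho^*(K_V+M).
$$
\end{say}

\begin{say}[An elliptic curve]\label{ell}
Let $C$ be the elliptic curve $y^2=x^3-2$ with origin $o$. The point $c=(3,5)$
has infinite order by the Nagell--Lutz theorem. We put $c'=(3,-5)$ and
$\eta=\cO_C(c-o)$. Then $H^q(C,m\eta)=0$ for all $q$ and all $m\neq 0$.
\end{say}

We need the negative solution of Hilbert's tenth problem in the following
form (see \cite{mat} and \cite{davis}).

\begin{thm}[Davis--Putnam--Robinson--Matiyasevich]\label{dprm}
For every recursively enumerable set $\Sigma\subset\mathbb N$, there is a
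polynomial $Q\in\mathbb Z[u,b_1,\dots,b_s]$ such that $u\in\mathbb N$ belongs
to $\Sigma$ if and only if $Q(u,b)=0$ for some $b\in\mathbb N^s$.
\end{thm}

The next lemma is a projective version of the approximation of Auslander and
Buchweitz \cite{ab}.

\begin{lem}\label{approx}
Let $V$ be a smooth projective variety of dimension $n$, let $H$ be an ample
line bundle, and let $\mathcal F$ be a coherent sheaf on $V$. Then there is an
exact sequence
$$
0\to\mathcal P_n\to\cdots\to\mathcal P_1\to\mathcal E\to\mathcal F\to 0
$$
in which $\mathcal E$ is locally free and each $\mathcal P_i$ is a finite
direct sum of line bundles $\cO_V(aH)$ with $a\geq 1$.
\end{lem}

\begin{proof}
The complex $\mathcal F^\vee=R\mathcal Hom(\mathcal F,\cO_V)$ is perfect of
Tor-amplitude in $[0,n]$. Since $H$ is ample, it is quasi-isomorphic to a
complex $\mathcal Q^\bullet$ in degrees $\leq n$ whose terms are finite direct
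sums of line bundles $\cO_V(-aH)$ with $a\geq 1$. We put
$\mathcal C=\Coker(\mathcal Q^{-1}\to\mathcal Q^0)$. Then
$\mathcal Q^{\leq 0}$ is a resolution of $\mathcal C$, and
$$
\operatorname{Tor}_1(\mathcal C,k(x))=H^{-1}(\mathcal Q^\bullet\otimes k(x))=0
$$
for every $x\in V$. Thus $\mathcal C$ is locally free, and $\mathcal F^\vee$
is represented by $\mathcal C\to\mathcal Q^1\to\cdots\to\mathcal Q^n$. The
dual of this complex is the required resolution of $\mathcal F$.
\end{proof}

\section{Non-vanishing for simple normal crossing pairs}\label{sec-nonvan}

In this section, we prove Theorem \ref{main} (i). We first construct the
differential operator mentioned in \ref{view}.

\begin{say}[Serre's surface]\label{serre}
Let $\pi:S\to C$ be the $\mathbb G_a$-torsor given by a non-zero class in
$H^1(C,\cO_C)$. It is a smooth quasi-projective surface. The action of
$\mathbb G_a$ defines an $\cO_C$-linear derivation $\partial$ of
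$\pi_*\cO_S$. We put $\mathcal A_n=\Ker\partial^{n+1}$. Then
$$
\pi_*\cO_S=\bigcup_{n\geq0}\mathcal A_n,\qquad
\mathcal A_n/\mathcal A_{n-1}\simeq\cO_C.
$$
For $p\in\{o,c'\}$, we put $\Gamma_p=H^0(S,\pi^*\cO_C(p))$. For
$q\in\{o,c\}$, we trivialize the torsor $\pi^{-1}(q)$ and the fiber of
$\cO_C(p)$ at $q$. Restriction to $\pi^{-1}(q)$ then gives a map
$$
\ev^p_q:\Gamma_p\to k[x],
$$
which carries $\partial$ to $d/dx$. We also write $\partial$ for $d/dx$.
\end{say}

\begin{lem}\label{operator}
The map $\ev^p_q$ is bijective if $p\neq q$. Moreover, the operator
$$
\nabla=\ev^{c'}_c\circ(\ev^{c'}_o)^{-1}\circ\ev^o_o\circ(\ev^o_c)^{-1}
$$
on $k[x]$ has the form $b_1\partial+b_2\partial^2+\cdots$ with $b_i\in k$ and
$b_1\neq0$.
\end{lem}

\begin{proof}
Since $H^1(C,\cO_C(p))=0$, the subspaces $H^0(C,\mathcal A_n(p))$ give an
exhaustive filtration of $\Gamma_p$ whose successive quotients are the line
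$H^0(C,\cO_C(p))$. The map $\ev^p_q$ sends this filtration to the filtration
by degree. On each quotient, it is the evaluation of $H^0(C,\cO_C(p))$ at $q$.
Hence it is a filtered isomorphism for $p\neq q$.

An endomorphism of $k[x]$ that commutes with $\partial$ is a power series in
$\partial$. In particular, $\ev^{c'}_c\circ(\ev^{c'}_o)^{-1}$ is an invertible
power series. It remains to show that
$\delta=\ev^o_o\circ(\ev^o_c)^{-1}$ satisfies $\delta(1)=0$ and
$\delta(x)\neq0$.

The first equality holds because the sections of $\cO_C(o)$ vanish at $o$. For
the second, we put $f=(\ev^o_c)^{-1}(x)\in H^0(C,\mathcal A_1(o))$. If
$\ev^o_o(f)=0$, then $f$ comes from $H^0(C,\mathcal A_1)$. In that case, $f$
is a regular function on $S$ and $\partial f$ is a non-zero constant. The zero
locus of $f$ is then a section of $\pi$, which contradicts the choice of $S$.
\end{proof}

After rescaling the trivialization of the fiber of $\cO_C(o)$ at $o$, we may
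assume that $b_1=1$. The operator $\theta=x\nabla$ then sends $x^n$ to $nx^n$
plus terms of lower degree. Its diagonal entries are distinct, so $k[x]$ has a
basis $\varphi_0,\varphi_1,\dots$ with $\theta\varphi_n=n\varphi_n$.

Let $\nabla_i$ and $\theta_i$ denote these operators acting on the $i$-th
variable of $k[x_1,\dots,x_r]$. The $\theta_i$ commute, and the products
$\varphi_{a_1}(x_1)\cdots\varphi_{a_r}(x_r)$ form a basis of common
eigenvectors. Therefore,
\begin{equation}\label{kernel}
\dim\Ker P(\theta_1,\dots,\theta_r)=\#\{a\in\mathbb N^r\mid P(a)=0\}.
\end{equation}

\begin{prop}\label{open}
There are a smooth quasi-projective variety $U$ and a line bundle $\mathcal L$
on $U$ such that
$$
H^0(U,\mathcal L)\simeq\Ker P(\theta_1,\dots,\theta_r).
$$
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We first express the kernel by $\cO$-linear conditions on sections of a vector
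bundle. On $S^r$, we put
$$
M=(\pi^*\cO_C(o))^{\boxtimes r},\qquad M'=(\pi^*\cO_C(c'))^{\boxtimes r}.
$$
Let $\Phi_0$ be the fiber of $S^r\to C^r$ over $(c,\dots,c)$. For
$1\leq i\leq r$, let $\Phi_i$ be the fiber over the point whose $i$-th
coordinate is $o$ and whose other coordinates are $c$. The choices in
\ref{serre} identify each $\Phi_i$ with $\mathbb A^r$ and trivialize $M$ and
$M'$ on it.

We write $\bar f=f|_{\Phi_0}$. By Lemma \ref{operator} and the K\"unneth
formula, $f\mapsto\bar f$ identifies both $H^0(S^r,M)$ and $H^0(S^r,M')$ with
$k[x_1,\dots,x_r]$. For $f\in H^0(S^r,M)$, $g\in H^0(S^r,M')$, and
$1\leq i\leq r$, the definition of $\nabla$ gives
\begin{equation}\label{transport}
g|_{\Phi_i}=f|_{\Phi_i}\quad\Longleftrightarrow\quad \bar g=\nabla_i\bar f.
\end{equation}

Let $I=\{\alpha\in\mathbb N^r\mid|\alpha|\leq e\}$. For each non-zero
$\alpha\in I$, we choose an index $i(\alpha)$ with $\alpha_{i(\alpha)}>0$, and
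let $\alpha'$ be obtained from $\alpha$ by lowering this entry by one. A
section of
$$
\mathcal M=M^{\oplus I}\oplus (M')^{\oplus (I\setminus\{0\})}
$$
is a collection $(f_\alpha,g_\alpha)$. We impose the conditions
\begin{equation}\label{conditions}
\begin{aligned}
g_\alpha-f_{\alpha'}&=0 &&\text{on }\Phi_{i(\alpha)}\quad(\alpha\neq0),\\
f_\alpha-x_{i(\alpha)}g_\alpha&=0 &&\text{on }\Phi_0\quad(\alpha\neq0),\\
\textstyle\sum_{\alpha\in I}p_\alpha f_\alpha&=0 &&\text{on }\Phi_0.
\end{aligned}
\end{equation}
By (\ref{transport}), the first two lines say that
$\bar g_\alpha=\nabla_{i(\alpha)}\bar f_{\alpha'}$ and
$\bar f_\alpha=\theta_{i(\alpha)}\bar f_{\alpha'}$. They have exactly one
solution for each polynomial $\bar f_0$, and this solution satisfies
$\bar f_\alpha=\theta^\alpha\bar f_0$. The third line then says that
$P(\theta)\bar f_0=0$. So the space of solutions of (\ref{conditions}) is
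isomorphic to $\Ker P(\theta)$.
\end{step}

\begin{step}
We now pass to a line bundle. Each condition in (\ref{conditions}) has the
form $\ell(s|_\Phi)=0$, where $\Phi$ is one of the $\Phi_i$ and
$\ell:\mathcal M|_\Phi\to\cO_\Phi$ is a non-zero homomorphism. Over the dense
open subset of $\Phi$ where $\ell$ is surjective, it defines a section of
$\mathbb P(\mathcal M)$. Let $Z_\ell$ be the closure of this section. Then
$\ell(s|_\Phi)=0$ if and only if $s$, viewed as a section of
$\cO_{\mathbb P(\mathcal M)}(1)$, vanishes on $Z_\ell$.

Let $Z$ be the reduced union of the $Z_\ell$. It has pure dimension $r$, so
its codimension in $\mathbb P(\mathcal M)$ is at least two. We choose a
nowhere dense closed subset $Z'\subset Z$ such that $Z\setminus Z'$ is smooth.
Let $U$ be the blow-up of $\mathbb P(\mathcal M)\setminus Z'$ along
$Z\setminus Z'$, with exceptional divisor $E$, and put
$\mathcal L=\cO(1)\otimes\cO_U(-E)$. Sections of $\cO(1)$ extend across $Z'$,
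and they vanish on $Z$ as soon as they vanish on $Z\setminus Z'$. Hence
$H^0(U,\mathcal L)$ is the space of solutions of (\ref{conditions}).
\end{step}
This completes the proof.
\end{proof}

It remains to replace $\mathcal L$ by a canonical bundle.

\begin{thm}\label{nonvan}
There are a smooth projective variety $X$ and a simple normal crossing divisor
$B$ on $X$ such that
$$
\lim_{m\to\infty}h^0(X,K_X+mB)=h^0(X\setminus B,\omega_{X\setminus B})
=\#\{a\in\mathbb N^r\mid P(a)=0\}.
$$
\end{thm}

\begin{proof}
Let $(U,\mathcal L)$ be as in Proposition \ref{open}. Let $G$ be the product
of $\mathbb P^1$ and a smooth projective curve of genus two. Then
$H^0(G,jK_G)=0$ for every integer $j\neq0$. On $U\times G$, we put
$\mathcal N=(\mathcal L-K_U)\boxtimes(-K_G)$ and form the $\mathbb G_m$-torsor
$$
U'=\Spec_{U\times G}\bigoplus_{j\in\mathbb Z}\mathcal N^{\otimes j}.
$$
Its relative canonical bundle is trivial. Hence
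\begin{align*}
H^0(U',K_{U'})&\simeq\bigoplus_{j\in\mathbb Z}
H^0(U,(1-j)K_U+j\mathcal L)\otimes H^0(G,(1-j)K_G)\\
&\simeq H^0(U,\mathcal L).
\end{align*}
By resolution of singularities, the smooth quasi-projective variety $U'$ is
the complement of a simple normal crossing divisor $B$ in a smooth projective
variety $X$. The space $H^0(U',K_{U'})$ is the increasing union of the spaces
$H^0(X,K_X+mB)$. We conclude by (\ref{kernel}).
\end{proof}

\section{The Riemann--Roch problem}\label{sec-rr}

We begin with a coherent sheaf on a reducible scheme whose cohomology counts
the zeros of $P$.

\begin{prop}\label{glue}
There are a projective scheme $Y$ of dimension $2r-1$, a nef line bundle $L$
on $Y$, and a coherent sheaf $\mathcal F_P$ on $Y$ such that, for every
$m\geq0$,
$$
h^q(Y,\mathcal F_P\otimes L^{\otimes m})=
\begin{cases}N_P(m)&\text{if }q=0,1,\\ 0&\text{if }q\geq2.\end{cases}
$$
The pair $(Y,L)$ is defined over $\mathbb Q$, depends only on $r$ and $e$, and
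satisfies $H^0(Y,L^{\otimes m})=0$ for $m>0$.
\end{prop}

\begin{proof}
We put $\Lambda=k[t_1,\dots,t_r]/(t_1,\dots,t_r)^{e+1}$ and regard
$\Spec\Lambda$ as a closed subscheme of $\mathbb P^r$. Let
$$
\iota:Z=\mathbb P^{r-1}\times\Spec\Lambda\hookrightarrow
\mathbb P^{r-1}\times\mathbb P^r
$$
be the inclusion, and let $x_1,\dots,x_r$ be homogeneous coordinates on
$\mathbb P^{r-1}$. The substitution $x_i\mapsto\exp(t_i)x_i$ defines an
automorphism $\sigma$ of $Z$ over $\Lambda$, together with an isomorphism
$\sigma^*\cO_Z(1)\simeq\cO_Z(1)$.

We take two copies $Y_1$ and $Y_2$ of $\mathbb P^{r-1}\times\mathbb P^r$ and
glue them along the closed immersions $\iota_1=\iota\circ\sigma$ and
$\iota_2=\iota$. The result is a proper scheme $Y=Y_1\cup Y_2$ with
$Y_1\cap Y_2=Z$. Line bundles on $Y_1$ and $Y_2$ that are identified on $Z$
glue to a line bundle on $Y$ (see \cite{ferrand}). Thus the two copies of
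$\cO(1,0)$ give a line bundle $L$, and the two copies of $\cO(0,1)$ give a
line bundle $L'$. Checking on $Y_1$ and $Y_2$, we see that $L$ is nef and that
$L\otimes L'$ is ample.

Let $R_m$ be the space of forms of degree $m$ in $x_1,\dots,x_r$. For
$m\geq0$, the line bundle $L^{\otimes m}$ has no higher cohomology on $Y_1$,
$Y_2$, or $Z$. Its spaces of sections are $R_m$, $R_m$, and
$\Lambda\otimes R_m$. The restriction maps are
$$
\iota_1^*(x^a)=\exp(a\cdot t)\otimes x^a,\qquad \iota_2^*(x^a)=1\otimes x^a.
$$
Comparing the terms linear in $t$, we obtain $H^0(Y,L^{\otimes m})=0$ for
$m>0$.

We define a non-zero linear form on $\Lambda$ by
$$
\lambda(g)=\bigl(P(\partial/\partial t_1,\dots,\partial/\partial t_r)g\bigr)(0).
$$
It satisfies $\lambda(\exp(a\cdot t))=P(a)$. We put $\Lambda_0=\Ker\lambda$
and define $\mathcal F_P$ by the exact sequence of $\cO_Y$-modules
\begin{equation}\label{defF}
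0\to\mathcal F_P\to\cO_{Y_1}\oplus(\Lambda_0\otimes_k\cO_{Y_2})\to\cO_Z\to0,
\end{equation}
where $(f,v\otimes g)$ is sent to $\iota_1^*f-v\cdot\iota_2^*g$. Then
$R\Gamma(Y,\mathcal F_P\otimes L^{\otimes m})$ is represented by the complex
$$
R_m\oplus(\Lambda_0\otimes R_m)\to\Lambda\otimes R_m
$$
in degrees $0$ and $1$. We cancel $\Lambda_0\otimes R_m$ and identify
$\Lambda/\Lambda_0$ with $k$ by $\lambda$. What remains is the map
$R_m\to R_m$ given by $x^a\mapsto P(a)x^a$. Its kernel and cokernel have
dimension $N_P(m)$.
\end{proof}

The next two results move such cohomology groups to a smooth variety.

\begin{lem}[Extension of nef line bundles]\label{nefext}
Let $L$ be a nef line bundle on a projective scheme $Y$. Then $Y$ is a closed
subscheme of a smooth projective variety $V$ such that $L$ is the restriction
of a nef line bundle on $V$.
\end{lem}

\begin{proof}
We write $L$ as a difference of two very ample line bundles. This embeds $Y$
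in a product $V_0$ of two projective spaces in such a way that $L$ is the
restriction of $L_0=\cO(1,-1)$. We choose a surjection
$\mathcal K\to\mathcal I_Y\otimes L_0$ from a vector bundle. We also embed
$\mathcal K$ as a subbundle of a globally generated vector bundle
$\mathcal W$, by dualizing a surjection
$\cO(-a,-a)^{\oplus N}\to\mathcal K^\vee$ with $a>0$. Then
$$
\mathcal G=\Coker(\mathcal K\to L_0\oplus\mathcal W)
$$
is locally free of positive rank, and we have an exact sequence
$$
\mathcal W\to\mathcal G\to L_0\otimes\cO_Y\to0.
$$
We put $V=\mathbb P(\mathcal G)$. The quotient $\mathcal G|_Y\to L$ embeds $Y$
in $V$ with $\cO_V(1)|_Y\simeq L$.

Let us check that $\cO_V(1)$ is nef. A morphism from a smooth projective curve
to $V$ is given by a morphism $g$ to $V_0$ and an invertible quotient
$g^*\mathcal G\to\mathcal Q$. If $g^*\mathcal W\to\mathcal Q$ is non-zero,
then $\mathcal Q$ has a non-zero section, so $\deg\mathcal Q\geq0$. Otherwise,
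$\mathcal Q$ is a quotient of $g^*(L_0\otimes\cO_Y)$. In this case $g$ factors
through $Y$ and $\mathcal Q\simeq g^*L$, so again $\deg\mathcal Q\geq0$.
\end{proof}

\begin{prop}\label{key}
Let $Y$ be a projective scheme, let $L$ be a nef line bundle on $Y$, and let
$\mathcal F$ be a coherent sheaf on $Y$. Then there are a smooth projective
variety $W$ with $\dim W\geq\dim Y$, a nef line bundle $M$ on $W$, and an
ample line bundle $A$ on $W$ such that
$$
H^q(W,mM+jA)\simeq
\begin{cases}
H^q(Y,\mathcal F\otimes L^{\otimes m})&\text{if }j=1,\\
0&\text{if }j=0\text{ or }j\geq2
\end{cases}
$$
for all $q>0$ and $m>0$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We replace $\mathcal F$ by a line bundle. By Lemma \ref{nefext}, we may regard
$\mathcal F$ as a sheaf on a smooth projective variety $V$ on which $L$ is
nef. We choose an ample line bundle $H_0$ such that $H_0-K_V$ is ample, and
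apply Lemma \ref{approx} with $H_0$.

By Kodaira vanishing, $\mathcal P_i\otimes L^{\otimes m}$ has no higher
cohomology. The same then holds for
$\Ker(\mathcal E\to\mathcal F)\otimes L^{\otimes m}$, which has a finite left
resolution by these sheaves. Hence
$$
H^q(V,\mathcal E\otimes L^{\otimes m})\simeq
H^q(Y,\mathcal F\otimes L^{\otimes m})
$$
for $q>0$. Adding the summand $\cO_V(H_0)$ to $\mathcal E$ does not change
these groups, so we may assume that $\mathcal E$ has positive rank. We put
$W_1=\mathbb P(\mathcal E)$ and $A_1=\cO_{W_1}(1)$. Then
$$
H^q(W_1,mL+A_1)\simeq H^q(Y,\mathcal F\otimes L^{\otimes m})
$$
for $q>0$.
\end{step}

\begin{step}
We make the twist ample and remove the terms with $j\geq2$. We choose a very
ample line bundle $H$ on $W_1$ such that
$$
A_1+H,\qquad A_1+H-K_{W_1},\qquad 2A_1+H-K_{W_1}
$$
are ample. Let $\rho:W_2\to W_1$ be the double cover given by a smooth member
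of $|2H|$. The line bundle $A_2=\rho^*(A_1+H)$ is ample. By \ref{double}, the
direct image of $m\rho^*L+jA_2$ is the direct sum of
$$
mL+j(A_1+H)\quad\text{and}\quad mL+j(A_1+H)-H.
$$
By Kodaira vanishing, the first summand has no higher cohomology for $j\geq1$,
and the second has none for $j\geq2$. For $j=1$, the second summand is
$mL+A_1$.
\end{step}

\begin{step}
We remove the term with $j=0$ by a non-torsion twist, as in Zariski's example
in \cite{zariski}. In the notation of \ref{ell}, we put
$$
W=W_2\times C,\qquad M=\rho^*L\boxtimes\eta,\qquad A=A_2\boxtimes\cO_C(o).
$$
For $m>0$ and $j\geq0$, the line bundle $m\eta+jo$ on $C$ has $h^0=j$ and
$h^1=0$.
\end{step}
The assertion now follows from the K\"unneth formula.
\end{proof}

We finish with the projective bundle construction used by Cutkosky
\cite{cutkosky}.

\begin{thm}\label{rr}
Let $Y$ be a projective scheme, let $L$ be a nef line bundle on $Y$, and let
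$\mathcal F$ be a coherent sheaf on $Y$. Then there are a smooth projective
variety $X$ and a nef and big divisor $D$ on $X$ such that
$$
H^q(X,mD)\simeq H^q(Y,\mathcal F\otimes L^{\otimes m})
$$
for all $q>0$ and $m>0$. In particular, Theorem \ref{main} {\em (ii)} holds.
\end{thm}

\begin{proof}
Let $(W,M,A)$ be as in Proposition \ref{key}, and let $d=\dim W$. We put
$X=\mathbb P_W(M\oplus(M+A))$ and let $D$ be a tautological divisor. Since $M$
is nef and $M+A$ is ample, $D$ is nef and
$$
D^{d+1}=\sum_{i=0}^dM^i\cdot(M+A)^{d-i}>0.
$$
So $D$ is big. We have
$$
H^q(X,mD)=\bigoplus_{j=0}^mH^q(W,mM+jA),
$$
and only the term with $j=1$ survives for $q>0$. The last assertion follows by
taking $\mathcal F=\mathcal F_P$ as in Proposition \ref{glue}.
\end{proof}

\section{Higher plurigenera}\label{sec-pluri}

The variety in Theorem \ref{main} (iii) will be a single blow-up of a
canonically polarized variety. We first compute the higher plurigenera of such
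a blow-up.

\begin{lem}\label{blowup}
Let $V$ be a smooth projective variety and let $A_1,\dots,A_n$, with $n\geq2$,
be globally generated line bundles on $V$ such that $K_V+\sum A_i$ is ample.
Then $V$ embeds with codimension $n$ in a smooth projective variety $Z$ with
$K_Z$ ample, in such a way that the blow-up $X$ of $Z$ along $V$ satisfies
$$
H^{q+n-1}(X,mK_X)\simeq\bigoplus_j
H^q\Bigl(V,\ mK_V+\sum_{i=1}^n(m-j_i)A_i\Bigr)
$$
for all $q\geq0$ and $m\geq2$. Here $j$ runs over the elements of
$\mathbb Z^n$ with $j_i\geq1$ for every $i$ and $\sum j_i\leq m(n-1)$.
\end{lem}

\begin{proof}
Let $Z_0=\mathbb P_V(\cO_V\oplus A_1\oplus\cdots\oplus A_n)$ with tautological
line bundle $\xi$. It is a compactification of
$$
Z_0^\circ=\Spec_V\Sym(A_1\oplus\cdots\oplus A_n).
$$
We identify $V$ with the zero section. Its normal bundle is
$\mathcal N=\bigoplus A_i^{-1}$.

The line bundle $\xi$ is globally generated and trivial on $V$. So we can
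choose a section of $2(n+2)\xi$ that defines a smooth divisor and restricts to
$1$ on $V$. Let $\rho:Z\to Z_0$ be the associated double cover. Since
$K_{Z_0}=-(n+1)\xi+K_V+\sum A_i$, the divisor
$$
K_Z=\rho^*\Bigl(\xi+K_V+\sum A_i\Bigr)
$$
is ample. The morphism $\rho$ is \'etale over $V$, and $\rho^{-1}(V)$ consists
of two disjoint copies of $V$. Let $\mu:X\to Z$ be the blow-up of one of them,
with exceptional divisor $E$. Then
$$
mK_X=\mu^*(mK_Z)+m(n-1)E.
$$

For $l\geq1$, we have $R^i\mu_*\cO_E(lE)=0$ for $i\neq n-1$, and
$$
R^{n-1}\mu_*\cO_E(lE)\simeq\Sym^{l-n}\mathcal N\otimes\det\mathcal N,
$$
which is zero for $l<n$. We apply this to the exact sequences
$$
0\to\cO_X((l-1)E)\to\cO_X(lE)\to\cO_E(lE)\to0.
$$
It follows that $\mu_*\cO_X(mK_X)=\cO_Z(mK_Z)$, and that the only other
non-zero direct image is $\mathcal R=R^{n-1}\mu_*\cO_X(mK_X)$. Moreover,
$\mathcal R$ has a filtration with quotients
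\begin{equation}\label{pieces}
\cO_V\Bigl(mK_V+m\sum A_i\Bigr)\otimes\Sym^{l-n}\mathcal N\otimes\det\mathcal N,
\qquad n\leq l\leq m(n-1).
\end{equation}
By Kodaira vanishing, $mK_Z$ has no higher cohomology. The Leray spectral
sequence therefore gives
$$
H^{q+n-1}(X,mK_X)\simeq H^q(Z,\mathcal R).
$$

It remains to split the filtration. The sheaf $\mathcal R$ lives on an
infinitesimal neighborhood of $V$ in $Z$. The morphism $\rho$ identifies this
neighborhood with that of $V$ in $Z_0^\circ$. By flat base change, it also
identifies $\mathcal R$ with the sheaf defined in the same way from the
blow-up of $Z_0^\circ$ along $V$.

That sheaf and its filtration are equivariant for the scaling action of
$\mathbb G_m$ on $Z_0^\circ$. Its direct image under the affine morphism
$Z_0^\circ\to V$ is thus a graded $\cO_V$-module. The quotient (\ref{pieces})
has pure weight $mn-l$, and these weights are distinct. Hence the direct image
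is the direct sum of the sheaves (\ref{pieces}). Decomposing them into line
bundles, we obtain the formula.
\end{proof}

We will choose $V$ and the $A_i$ so that, for each $m$, only one summand in
Lemma \ref{blowup} contributes in the relevant degrees.

\begin{thm}\label{pluri}
Let $Y$ be a projective scheme, let $L$ be a nef line bundle on $Y$, and let
$\mathcal F$ be a coherent sheaf on $Y$. Then there is a smooth projective
variety $X$ of general type such that
$$
H^{q+4}(X,mK_X)\simeq H^q(Y,\mathcal F\otimes L^{\otimes m})
$$
for $0<q\leq\dim Y$ and all $m\geq2$. In particular, Theorem \ref{main}
{\em (iii)} holds.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We construct $X$. Let $(W,M,A)$ be as in Proposition \ref{key}, and put
$N=\dim W+1$. Let $G_-$ and $G_+$ be the Fermat hypersurfaces in
$\mathbb P^{N+1}$ of degrees $N+1$ and $N+3$. Then
$K_{G_\pm}=\cO(\pm1)$, and $H^i(G_\pm,\cO(l))=0$ for $0<i<N$ and all $l$.

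We choose a very ample line bundle $H_W$ on $W$ with the following
properties. A large multiple of any ample line bundle will do.
\begin{itemize}
\item[(a)] $3H_W+K_W-M$ and $3H_W+A$ are very ample, and $K_W+3H_W$ is ample.
\item[(b)] The line bundles $B_\pm=H_W-A\pm(K_W-M)$ and $B_\pm-K_W$ are ample.
\end{itemize}
On $V=W\times G_-\times G_+$, we put $H=H_W\boxtimes\cO(1)\boxtimes\cO(1)$ and
$$
A_1=3H+K_V-M,\qquad A_2=3H+A,\qquad A_3=A_4=A_5=H.
$$
By (a), these line bundles are very ample and $K_V+\sum A_i$ is ample. Let $X$
be the variety given by Lemma \ref{blowup} with $n=5$. It is of general type,
and
$$
H^{q+4}(X,mK_X)\simeq\bigoplus_jH^q(V,Q_j),\qquad
Q_j=mK_V+\sum_{i=1}^5(m-j_i)A_i,
$$
where $j_i\geq1$ and $\sum j_i\leq4m$.
\end{step}

\begin{step}
We rewrite the summands. We put
$$
x=2m-j_1,\qquad y=m-1-j_2,\qquad z=3-j_3-j_4-j_5,
$$
and $t=3x+3y+z$. Note that $z\leq0$. Substituting the definitions of the
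$A_i$, we obtain
$$
Q_j=mM+(y+1)A+x(K_V-M)+tH.
$$
Thus $Q_j=Q_j'\boxtimes\cO(t-x)\boxtimes\cO(t+x)$, where
$$
Q_j'=mM+(y+1)A+x(K_W-M)+tH_W.
$$
For $0<q<N$, the K\"unneth formula gives
$$
H^q(V,Q_j)=H^q(W,Q_j')\otimes H^0(G_-,\cO(t-x))\otimes H^0(G_+,\cO(t+x)).
$$
So only the indices with $t\geq|x|$ can contribute.
\end{step}

\begin{step}
Suppose that $t\geq|x|$ and $t\geq1$. Then
$$
y=\frac{t-z}{3}-x\geq-t,
$$
and we can write
\begin{align*}
Q_j'-K_W={}&mM+(y+t+1)A\\
&+\frac{t+x}{2}\Bigl(B_+-\frac1tK_W\Bigr)+\frac{t-x}{2}\Bigl(B_--\frac1tK_W\Bigr).
\end{align*}
The classes $B_\pm-\frac1tK_W$ are ample by (b) and convexity. Hence
$Q_j'-K_W$ is ample, and $H^q(W,Q_j')=0$ for $q>0$.
\end{step}

\begin{step}
In the remaining case, $t=x=0$. Then $3y=-z\geq0$ and
$$
H^q(V,Q_j)=H^q(W,mM+(y+1)A).
$$
By Proposition \ref{key}, this group vanishes if $y>0$. If $y=0$, then $z=0$,
so that
$$
j=(2m,\,m-1,\,1,\,1,\,1).
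$$
This index does occur in the sum, because $m-1\geq1$ and $3m+2\leq4m$ for
$m\geq2$. Its contribution is
$$
H^q(W,mM+A)\simeq H^q(Y,\mathcal F\otimes L^{\otimes m}).
$$
\end{step}
This proves the formula. For the last assertion, we take $q=1$ and
$\mathcal F=\mathcal F_P$.
\end{proof}

\section{Undecidability theorems}\label{sec-undec}

We now let the polynomial depend on a parameter. Theorem \ref{main2} follows
from the next theorem by taking for $\Sigma$ a recursively enumerable set that
is not recursive.

\begin{thm}\label{undec}
Let $\Sigma\subset\mathbb N$ be a recursively enumerable set. Then there are a
non-empty open subset $T\subset\mathbb A^1_{\mathbb Q}$, smooth projective
families $\mathcal X$, $\mathcal X'$, and $\mathcal X''$ over $T$, a relative
simple normal crossing divisor $\mathcal B$ on $\mathcal X$, and a line bundle
$\mathcal D$ on $\mathcal X'$ with the following property. For every
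$u\in\mathbb N\cap T(\mathbb Q)$, the line bundle $\mathcal D_u$ is nef and
big, the variety $\mathcal X''_u$ is of general type, and the following
conditions are equivalent.
\begin{itemize}
\item[(1)] $u\notin\Sigma$.
\item[(2)] $|K_{\mathcal X_u}+m\mathcal B_u|=\emptyset$ for every $m$.
\item[(3)] $H^1(\mathcal X'_u,m\mathcal D_u)=0$ for all $m\gg0$.
\item[(4)] $h^0(\mathcal X'_u,m\mathcal D_u)$ is a quasi-polynomial for
$m\gg0$.
\item[(5)] $H^5(\mathcal X''_u,mK_{\mathcal X''_u})=0$ for all $m\geq2$.
\end{itemize}
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}\label{poly}
Let $Q(u,a_3,\dots,a_r)$ be a polynomial that defines $\Sigma$ as in Theorem
\ref{dprm}. We put
$$
P_u=Q(u,a_3,\dots,a_r)^2+(a_1+\cdots+a_r-a_2^2)^2.
$$
The coefficient of $a_1^2$ is $1$, so $P_u\neq0$ for every value of $u$.

Let $u\in\mathbb N$. If $u\notin\Sigma$, then $N_{P_u}(m)=0$ for all $m$. If
$u\in\Sigma$, then $N_{P_u}(m)$ is zero when $m$ is not a square, and is
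positive when $m$ is a sufficiently large square. Every residue class contains
infinitely many non-squares. So, in the second case, $N_{P_u}$ does not agree
with a quasi-polynomial for $m\gg0$.
\end{step}

\begin{step}
We perform the constructions of Theorems \ref{nonvan}, \ref{rr}, and
\ref{pluri} for $P_u$ over the field $k=\mathbb Q(u)$. The data in
\ref{serre}, the pair $(Y,L)$ in Proposition \ref{glue}, and its extension in
Lemma \ref{nefext} do not depend on $u$, and we take them over $\mathbb Q$.
The conditions (\ref{conditions}) and the sequence (\ref{defF}) are defined
over $\mathbb Q[u]$. Since $P_u$ never vanishes identically, the last two terms
of (\ref{defF}) are flat over $\mathbb Q[u]$. Hence the formation of
$\mathcal F_{P_u}$ commutes with specialization of $u$.

The rest of each construction involves finitely many schemes, coherent
sheaves, morphisms, and sections, and none of them depends on $m$. We spread
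them out over a non-empty open subset $T\subset\mathbb A^1_{\mathbb Q}$. After
shrinking $T$, the sheaves are flat over $T$, and the following requirements
hold on every fiber:
\begin{itemize}
\item the sequence in Lemma \ref{approx} is exact, with locally free terms
$\mathcal E$ and $\mathcal P_i$;
\item the varieties, the centers of the blow-ups, and the branch divisors are
smooth, and the varieties are geometrically integral;
\item the finitely many line bundles that were chosen ample or very ample
remain so;
\item in Proposition \ref{open}, $Z$ is the reduced union of the $Z_\ell$, and
$Z'$ is nowhere dense in $Z$;
\item in Theorem \ref{nonvan}, $B$ is a simple normal crossing divisor with
complement $U'$.
\end{itemize}
The line bundle $M$ is nef on every fiber, because it is a sum of pull-backs
of nef line bundles from varieties that do not depend on $u$.

Thus, for every $u\in T(\mathbb Q)$, the three fibers are obtained by applying
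our constructions to the polynomial $P_u\in\mathbb Q[a_1,\dots,a_r]$. They
satisfy the formulas of Theorem \ref{main}.
\end{step}
The equivalences now follow from Step \ref{poly}.
\end{proof}

Only finitely many natural numbers lie outside $T$, and equations for the
fibers are obtained by substituting $u$ into fixed equations. An algorithm for
any one of the problems in Theorem \ref{main2} would therefore decide
membership in $\Sigma$.

Finally, we record the consequence for section rings.

\begin{cor}\label{fg}
There is no algorithm that decides whether the section ring
$\bigoplus_{m\geq0}H^0(Y',L^{\otimes m})$ of a nef line bundle $L$ on a
projective scheme $Y'$ over $\mathbb Q$ is finitely generated.
\end{cor}

\begin{proof}
Let $\Sigma$ be recursively enumerable but not recursive, and let $P_u$ be as
above. We put $Y'=\Spec_Y(\cO_Y\oplus\mathcal F_{P_u})$, where
$\mathcal F_{P_u}$ is an ideal of square zero. By Proposition \ref{glue}, the
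part of the section ring in degree $m>0$ is
$H^0(Y,\mathcal F_{P_u}\otimes L^{\otimes m})$, which has dimension
$N_{P_u}(m)$. The product of any two elements of positive degree is zero.
Hence the ring is finitely generated if and only if $N_{P_u}(m)=0$ for
$m\gg0$, that is, if and only if $u\notin\Sigma$.
\end{proof}

\end{document}
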